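\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle \xi\rangle}
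\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A Short Proof of the Diffusive Limit of One-species VMB]{A Short Proof of the Diffusive Limit of the One-species Vlasov--Maxwell--Boltzmann System for Cutoff Hard Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Zhou, Gong and Xu obtained global solutions of the one-species Vlasov--Maxwell--Boltzmann system with cutoff hard potentials, with bounds uniform in the Knudsen number $\e\in(0,1]$, from two coupled hierarchies of weighted microscopic estimates. We give a short proof of their theorem, with the same hypotheses and norms, and with decay estimates free of negative powers of $\e$. All velocity weights and velocity derivatives are handled by one damped differential inequality, which uses no macro-micro decomposition. The energy bound, the negative Sobolev bound and the time decay then follow from one inequality for a Fourier mode. We also prove the incompressible Navier--Stokes--Fourier--Maxwell limit and determine exactly when the distribution function converges strongly.
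\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}
\hspace*{\fill}

A dilute gas of electrons in a uniform background of ions is described, in the diffusive scaling, by the one-species Vlasov--Maxwell--Boltzmann (VMB) system
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\e\pt_tF+v\cdot\nabla_xF+(\e^2E+\e v\times B)\cdot\nabla_vF=\frac1\e Q(F,F),\\
&\pt_tE-\nabla_x\times B=-\frac1\e\int_{\R^3}vF\,\dd v,\qquad \nabla_x\cdot E=\int_{\R^3}F\,\dd v-1,\\
&\pt_tB+\nabla_x\times E=0,\qquad \nabla_x\cdot B=0.
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$ and $\e\in(0,1]$ is the Knudsen number. The collision operator is
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}|v-v_*|^\gamma q_0\Big(\omega\cdot\frac{v-v_*}{|v-v_*|}\Big)\big[F(v')G(v_*')-F(v)G(v_*)\big]\dd v_*\dd\omega,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. We consider cutoff hard potentials: $0\le\gamma\le1$, $0\le q_0(z)\le C|z|$ and $\int_{-1}^1q_0>0$.

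For $\e=1$ and hard spheres, global solutions near a Maxwellian are due to Guo \cite{Guo03} and Strain \cite{Strain} for two species, and to Duan \cite{Duan} for one species. Ars\'enio and Saint-Raymond \cite{AS} studied the incompressible limits of renormalized solutions. For classical solutions of the two-species system, the limit to the Navier--Stokes--Fourier--Maxwell (NSFM) system is treated in \cite{JL,YZ}.

The theorem reproved here is due to Wu, Zhou, Gong and Xu \cite{WZGX}; our comments on that paper refer to its arXiv version of June 2024. Later, Chen, Yang and Zhong \cite{CYZ} obtained convergence rates by spectral analysis, for hard spheres and a different scaling of the fields. The closest later work is that of Liu, Xu and Zhou \cite{LXZ}, who treat \eqref{VMB} for non-cutoff soft potentials. In that setting they already have field dissipation and decay rates that do not degenerate as $\e\to0$. Both \cite{WZGX} and \cite{LXZ} are built on weighted functionals of the microscopic part of the solution, with a separate functional for the highest spatial derivatives. Our aim is to show that the theorem of \cite{WZGX} needs none of this structure.

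\subsection{Reformulation of the Problem}
\hspace*{\fill}

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\e\sqrt\mu f$. Put
\[
\Gamma(h_1,h_2)=\mu^{-1/2}Q(\sqrt\mu h_1,\sqrt\mu h_2),\qquad Lh=-\Gamma(\sqrt\mu,h)-\Gamma(h,\sqrt\mu),
\]
and write $\Gamma=\Gamma_+-\Gamma_-$ for the splitting into gain and loss terms. Let $\bP$ be the orthogonal projection of $L^2_v$ onto the span of $\sqrt\mu$, $v\sqrt\mu$, $|v|^2\sqrt\mu$, and set
\[
\bP f=\Big(a+b\cdot v+c\,\frac{|v|^2-3}2\Big)\sqrt\mu,\qquad g=(\bI-\bP)f .
\]
For the unknown $U=(f,E,B)$, the system \eqref{VMB} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt_tf+\frac1\e v\cdot\nabla_xf-E\cdot v\sqrt\mu+\frac1{\e^2}Lf=S+\frac1\e\Gamma(f,f),\\
&\pt_tE-\nabla_x\times B=-b,\quad \pt_tB+\nabla_x\times E=0,\quad \nabla_x\cdot E=\e a,\quad\nabla_x\cdot B=0,
\end{aligned}\right.
\end{equation}
where
\[
S=-(\e E+v\times B)\cdot\nabla_vf+\frac\e2\,v\cdot E\,f .
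\]
Initial data are always required to satisfy the two divergence constraints.

We use the following classical facts, see \cite{Grad,Glassey} and \cite[Lemma 3]{Guo10}. One has $\bP\Gamma(h,h)=0$ and $L=\nu-K$, where $\nu(v)\approx(1+|v|)^\gamma$ and $K$ is compact and self-adjoint on $L^2_v$. The kernel of $K$ obeys Grad's bound
\begin{equation}\label{grad}
|k(v,u)|\le C\big(|v-u|+|v-u|^{-1}\big)\exp\Big(-\frac{|v-u|^2}8-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}\Big).
\end{equation}
Moreover $L\bP=0$, and for some $\sigma_0>0$
\begin{equation}\label{coer}
\int_{\R^3} h\,Lh\,\dd v\ge\sigma_0\int_{\R^3}\nu\,|(\bI-\bP)h|^2\dd v .
\end{equation}
No other result of kinetic theory enters the proof of Theorem \ref{thm1}.

\subsection{Notations}
\hspace*{\fill}

We write $\jv=(1+|v|^2)^{1/2}$, $\nabla=\nabla_x$, $\Lambda=(-\Delta_x)^{1/2}$ and $\pt^\al_\be=\pt_x^\al\pt_v^\be$. The \emph{order} of $(\al,\be)$ is $|\al|+|\be|$, and $e_i$ are the unit multi-indices. A hat denotes the Fourier transform in $x$. The norm of $L^2_v$ is $|\cdot|_2$, that of $L^2_x$ or $L^2_{x,v}$ is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is the inner product of whichever of these spaces is in use. For a positive function $\sigma$ we put $|h|_\sigma=|\sigma^{1/2}h|_2$ and $\|h\|_\sigma=\|\sigma^{1/2}h\|$. The space $H^k$ is $H^k_x$ or $H^k_xL^2_v$, so it never involves velocity derivatives.

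Unless stated otherwise, the positive constants $C,\lambda$ and the constants in $\lesssim$ and $\approx$ depend only on the collision kernel and on the parameters in \eqref{par}.

\subsection{Main Results}
\hspace*{\fill}

Fix an integer $N_0\ge3$ and
\begin{equation}\label{par}
N=\Big[\frac53N_0\Big],\quad 1<s<\frac32,\quad\vartheta=\frac{s-1}2,\quad l_1\ge4N,\quad l_2=l_1+\frac{N-1}2,\quad 0<q<\frac14 .
\end{equation}
Then $N\ge N_0+2\ge5$ and $l_2\ge4N+2$. Define
\begin{gather*}
\varphi=(1+t)^{-\frac{1+\vartheta}2},\qquad w_0=\exp\frac{q\jv^2}{(1+t)^\vartheta},\\
\overline w_{\al\be}=\jv^{l_1-4|\al|-4|\be|}w_0,\qquad\widetilde w_{\al\be}=\jv^{l_2-4|\al|-\frac72|\be|}w_0 .
\end{gather*}
The functionals of \cite{WZGX} are
\[
\cE_N=\|U\|_{H^N}^2,\qquad\cE_{-s}=\|\Lambda^{-s}U\|^2,\qquad\cE^k_{N_0}=\|\nabla^kU\|^2_{H^{N_0-k}}\quad(k=0,1),
\]
and
\begin{align*}
\overline\cE_{N-1,l_1}&=\sum_{|\al|+|\be|\le N-1}\|\overline w_{\al\be}\pt^\al_\be g\|^2,\\
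\widetilde\cE_{N,l_2}&=\sum_{|\al|+|\be|\le N-1}\!\!\varphi^{|\be|}\|\widetilde w_{\al\be}\pt^\al_\be g\|^2
+\sum_{\substack{|\al|+|\be|=N\\ \be\ne0}}\!\!\varphi^{|\be|+1}\|\widetilde w_{\al\be}\pt^\al_\be g\|^2
+\e\varphi\sum_{|\al|=N}\|\widetilde w_{\al0}\pt^\al f\|^2 .
\end{align*}
Put $\widetilde\cE=\cE_N+\overline\cE_{N-1,l_1}+\widetilde\cE_{N,l_2}+\cE_{-s}$.

\begin{theorem}\label{thm1}
Let $0\le\gamma\le1$ and assume \eqref{par}. There are $\delta_1,C>0$ such that, whenever $0<\e\le1$ and $\widetilde\cE(0)\le\delta_1$, the system \eqref{sys} has a global solution, unique among solutions with locally bounded $\widetilde\cE$. For all $t\ge0$,
\begin{gather}
\widetilde\cE(t)+\frac1{\e^2}\int_0^t\|\nu^{1/2}g\|_{H^N}^2\,\dd\tau\le C\widetilde\cE(0),\label{bound}\\
(1+t)^{\frac s2}\cE^0_{N_0}(t)+(1+t)^{\frac{1+s}2}\cE^1_{N_0}(t)\le C\widetilde\cE(0).\label{decay}
\end{gather}
If $F$ is nonnegative at $t=0$, it remains so.
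\end{theorem}

To state the limit theorem, let $\mathbb I$ be the identity matrix and put
\begin{gather*}
\mathcal A=\Big(v\otimes v-\frac{|v|^2}3\mathbb I\Big)\sqrt\mu,\qquad\mathcal B=\frac{|v|^2-5}2\,v\sqrt\mu,\\
\nu_*=\frac1{10}\langle L^{-1}\mathcal A,\mathcal A\rangle,\qquad\kappa_*=\frac2{15}\langle L^{-1}\mathcal B,\mathcal B\rangle .
\end{gather*}
The Leray projection is denoted by $\cP$.

\begin{theorem}\label{thm2}
Let $U^\e=(f^\e,E^\e,B^\e)$ be solutions given by Theorem \ref{thm1}. Suppose that $U^\e(0)\to(f_0,E_0,B_0)$ in $H^N$ as $\e\to0$, where $f_0=(\rho_0+u_0\cdot v+\theta_0\frac{|v|^2-3}2)\sqrt\mu$. Then the NSFM system
\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\pt_tu+u\cdot\nabla u-\nu_*\Delta u+\nabla P=E+u\times B,\qquad\nabla\cdot u=0,\\
&\pt_t\theta+u\cdot\nabla\theta-\kappa_*\Delta\theta=0,\qquad\rho+\theta=0,\\
&\pt_tE-\nabla\times B=-u,\qquad\pt_tB+\nabla\times E=0,\qquad\nabla\cdot E=\nabla\cdot B=0,\\
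&(u,\theta,E,B)|_{t=0}=\big(\cP u_0,\tfrac35\theta_0-\tfrac25\rho_0,E_0,B_0\big)
\end{aligned}\right.
\end{equation}
has a solution $(\rho,u,\theta,E,B)\in C([0,\infty);H^N)$ for which the following hold, with $f=(\rho+u\cdot v+\theta\frac{|v|^2-3}2)\sqrt\mu$.
\begin{itemize}
\item[(i)] $U^\e\to(f,E,B)$ weakly-$*$ in $L^\infty(0,\infty;H^N)$, and
\[
\big(\cP b^\e,\tfrac35c^\e-\tfrac25a^\e,g^\e,E^\e,B^\e\big)\to(u,\theta,0,E,B)\quad\text{in $H^{N-1}$, uniformly for $t\ge0$.}
\]
\item[(ii)] $f^\e\to f$ in $H^{N-1}$, uniformly for $t\ge0$, if and only if
\begin{equation}\label{wp}
\nabla\cdot u_0=0,\qquad\rho_0+\theta_0=0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 1.1]{WZGX}, where the two terms on the left of \eqref{decay} carry the additional factors $\e^s$ and $\e^{1+s}$. The value of $q$ is not specified there. We allow every $q>0$ for which the weighted norms of $\sqrt\mu$ are finite.
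\end{remark}

\begin{remark}
In \cite[Theorem 1.2]{WZGX} the strong convergence of $f^\e$ is stated without \eqref{wp}. By (ii) this condition, which is assumed in \cite{LXZ}, cannot be omitted. A counterexample is $F^\e(0)=\mu(v-\e\nabla\psi(x))$, $E^\e(0)=B^\e(0)=0$, with a small nonzero $\psi\in C_c^\infty$. Every other assertion of that theorem is contained in Theorem \ref{thm2} and does not need \eqref{wp}.
\end{remark}

\subsection{Difficulties and Innovations}
\hspace*{\fill}

The force term $S$ contains a velocity derivative and grows like $|v|$, so weighted norms are needed. A weight destroys the orthogonality in $\e^{-2}\langle Lf,f\rangle$ and creates the singular error $\e^{-2}\|f\|^2$. The usual remedy is to estimate $g$ instead of $f$. This brings in commutators with $\bP$ and loses a derivative at the top order. Our proof rests on three observations.

\subsubsection{The singular error is harmless}
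It has the same factor $\e^{-2}$ as the damping $\e^{-2}\nu$. We therefore estimate $f$ itself and obtain, for a weighted energy $\mathcal V_n$ of order $n$,
\[
\e^2\ddt\mathcal V_n+\lambda\mathcal V_n\lesssim\|f\|_{H^n}^2+\|E\|_{H^n}^2 .
\]
Uniformly in $\e$, the function $\mathcal V_n$ is bounded if the right side is bounded, and integrable in time if the right side is integrable. We use the first statement for $n=N$ and the second for $n=N-1$. Nothing more is needed, since $S$ contains no negative power of $\e$.

\subsubsection{One Fourier inequality gives all unweighted estimates}
We use an $\e$-uniform version of Duan's time-frequency functional \cite{Duan}. Integrating it against one multiplier controls the norm of $\dot H^{-s}\cap H^N$, and a second multiplier gives the decay. Since $s>1$, the first dissipation controls $\|f\|^2$ and $\|E\|^2$. This is what makes the right side above integrable, and it also removes the need for a cubic correction of the energy.

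\subsubsection{The force term at low frequencies}
The only borderline term is $\langle\Lambda^{-s}(b\times B),\Lambda^{-s}b\rangle$. In \cite{WZGX} it is estimated by the Hardy--Littlewood--Sobolev inequality with the exponent $6/(5+2s)<1$, which lies outside the range of that inequality. Lemma \ref{tri} gives an elementary replacement.

\smallskip
Several tools are borrowed. Time-dependent exponential weights go back to Duan, Yang and Zhao \cite{DYZ}, polynomial weights that decrease with the order to Guo \cite{Guo12}, and decay by negative Sobolev norms to Guo and Wang \cite{GW}. Using $\nu$ as a damping, with $K$ controlled by an unweighted norm, is in the spirit of Guo's $L^2$--$L^\infty$ method \cite{Guo10}. Acoustic waves are removed by dispersion, as in Desjardins and Grenier \cite{DG}.

Section \ref{sec2} contains the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. Two standard collision estimates are proved in the appendix.

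\section{The a Priori Estimates}\label{sec2}

For $|\al|+|\be|\le N$ we use the single family of weights
\[
w_{\al\be}=\e_\al\jv^{l_2-4|\al|-4|\be|}(1+\varphi\jv)^{|\be|/2}w_0,\qquad
\e_\al=\begin{cases}1,&|\al|<N,\\ \e^{1/2},&|\al|=N.\end{cases}
\]
The factors $\e_\al$ and $(1+\varphi\jv)^{|\be|/2}$ are included to match the norms in Theorem \ref{thm1}. Put
\[
\cW_n^\sigma[h]=\sum_{|\al|+|\be|\le n}\|w_{\al\be}\pt^\al_\be h\|_\sigma^2 .
\]
We omit $\sigma$ when $\sigma=1$, and $[h]$ when $h=f$. Let
\[
X(t)=\|U\|_{H^N}^2+\|\Lambda^{-s}U\|^2+\cW_N+(1+t)^{1+\vartheta}\|\nabla U\|^2_{H^{N-3}} .
\]
We have $\e_\al(\overline w_{\al\be}+\varphi^{|\be|/2}\widetilde w_{\al\be})\lesssim w_{\al\be}\lesssim\e_\al\widetilde w_{\al\be}$. Also $\|\widetilde w_{\al\be}\pt^\al_\be\bP f\|\lesssim\|\pt^\al f\|$, because $q<1/4$. Hence
\begin{equation}\label{compare}
\widetilde\cE(t)\lesssim X(t),\qquad X(t)\le C_T\,\widetilde\cE(t)\quad\text{for }0\le t\le T,
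\end{equation}
with $C_T$ independent of $\e$.

In this section and in Section \ref{sec31}, $U$ is a solution on $[0,T]$ with $\int_0^T\cW_N^{\jv^2}\dd t<\infty$ and
\begin{equation}\label{apriori}
X(t)\le\delta\qquad(0\le t\le T),
\end{equation}
where $\delta\in(0,1]$ is a small constant independent of $\e$ and $T$.

We first record some product estimates. For Hilbert space valued functions of $x$, $k\ge2$ and $|\al_1|+|\al_2|\le k$,
\[
\big\||\pt^{\al_1}h_1|\,|\pt^{\al_2}h_2|\big\|\lesssim\|\nabla h_1\|_{H^{k-1}}\|h_2\|_{H^k}.
\]
Indeed, an undifferentiated factor is estimated by $\|h\|_{L^\infty_x}\lesssim\|\nabla h\|_{H^1}$, and if there is none we use $H^1\subset L^4$ for both factors. By Lemma \ref{A1} and $w_{\al\be}\ge\e_\al\jv$, it follows that
\begin{equation}\label{prod}
\begin{aligned}
\|\nu^{-1/2}\Gamma(f,f)\|_{H^k}&\lesssim\|\nabla f\|_{H^{k-1}}\|\nu^{1/2}f\|_{H^k}&&(2\le k\le N),\\
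\|S\|_{H^k}&\lesssim\|\nabla(E,B)\|_{H^{k-1}}\cW_{k+1}^{1/2}&&(2\le k\le N-1).
\end{aligned}
\end{equation}
In the same way, the Cauchy--Schwarz inequality gives
\begin{equation}\label{L1}
\|\nu^{-1/2}\Gamma(f,f)\|_{L^1_xL^2_v}\lesssim\|f\|\,\|f\|_\nu,\qquad\|S\|_{L^1_xL^2_v}\lesssim\|(E,B)\|\,\cW_1^{1/2}.
\end{equation}

\subsection{Fundamental Energy Estimate}
\hspace*{\fill}

Write $|\hat U|^2=|\hat f|_2^2+|\hat E|^2+|\hat B|^2$, let $\hat\Gamma$ be the Fourier transform of $\Gamma(f,f)$, and put
\[
\sD(t,\xi)=\frac1{\e^2}|\hat g|_\nu^2+\frac{|\xi|^2}{\jx^2}|\bP\hat f|_2^2+\frac{|\xi|^2}{\jx^4}|\hat E|^2+\frac{|\xi|^4}{\jx^6}|\hat B|^2 .
\]

\begin{proposition}\label{prop-mode}
There is a function $\sE(t,\xi)\approx|\hat U(t,\xi)|^2$ such that, almost everywhere,
\begin{equation}\label{mode}
\pt_t\sE+\lambda\sD\le2\re\langle\hat S,\hat f\rangle+C\jx^{-2}|\hat S|_2^2+C|\nu^{-1/2}\hat\Gamma|_2^2 .
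\end{equation}
\end{proposition}

\begin{proof}
Pair the Fourier transform of \eqref{sys} with $\hat U$. The terms coupling $\hat E$ and $\hat b$ cancel, and $\langle\hat\Gamma,\hat f\rangle=\langle\hat\Gamma,\hat g\rangle$. By \eqref{coer} and Young's inequality,
\begin{equation}\label{basic}
\pt_t|\hat U|^2+\frac{\sigma_0}{\e^2}|\hat g|_\nu^2\le2\re\langle\hat S,\hat f\rangle+C|\nu^{-1/2}\hat\Gamma|_2^2 .
\end{equation}
Let $\Theta=\langle g,\mathcal A\rangle$ and $\Psi=\langle g,\mathcal B\rangle$. Integration by parts in $v$ gives
\begin{equation}\label{Smom}
\langle S,\sqrt\mu\rangle=0,\qquad\langle S,v\sqrt\mu\rangle=\e aE+b\times B,\qquad\big\langle S,\tfrac{|v|^2-3}2\sqrt\mu\big\rangle=\e E\cdot b .
\end{equation}
The balance laws are therefore
\begin{equation}\label{laws}
\begin{gathered}
\pt_ta+\frac1\e\nabla\cdot b=0,\qquad\pt_tc+\frac2{3\e}\nabla\cdot(b+\Psi)=\frac23\e E\cdot b,\\
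\pt_tb+\frac1\e\nabla(a+c)+\frac1\e\nabla\cdot\Theta-E=\e aE+b\times B .
\end{gathered}
\end{equation}
For the rest of the proof we drop the hats on $a,b,c,\Theta,\Psi,E,B$. Set
\[
r=\e^{-1}\jx|\hat g|_2+|\hat S|_2+|\nu^{-1/2}\hat\Gamma|_2,
\]
so that $\jx(|\Theta|+|\Psi|)\lesssim\e r$. The laws \eqref{laws} and the moments of \eqref{sys} against $\mathcal A$ and $\mathcal B$ give
\begin{gather*}
\e\pt_ta+i\xi\cdot b=0,\qquad\pt_tb+\frac i\e\xi(a+c)-E=O(r),\qquad\e\pt_tc+\frac23i\xi\cdot b=O(r),\\
\e\pt_t\Theta+i\Big(\xi\otimes b+b\otimes\xi-\frac23(\xi\cdot b)\mathbb I\Big)=O(r),\qquad\e\pt_t\Psi+\frac52i\xi c=O(r).
\end{gather*}
In particular $\pt_t(\xi\times b)=\xi\times E+O(|\xi|r)$, with no singular term. With $(\cdot|\cdot)$ the Hermitian product, define
\begin{align*}
I_1&=\e\re\big\{(\Theta\,|\,i\xi\otimes b)+(\Psi\,|\,i\xi c)\big\},&I_2&=\e\re(b\,|\,i\xi a),\\
I_3&=-\jx^{-2}\re(\xi\times b\,|\,\xi\times E),&I_4&=-|\xi|^2\jx^{-4}\re(E\,|\,i\xi\times B),
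\end{align*}
and define $Y,Z\ge0$ by
\[
Z^2=|\xi|^2(|b|^2+|c|^2),\qquad Y^2=Z^2+|\xi|^2|a|^2+\frac{|\xi|^2}{\jx^2}|E|^2+\frac{|\xi|^4}{\jx^4}|B|^2 .
\]
We differentiate each $I_j$, using the equations above together with $\pt_tE=i\xi\times B-b$, $\pt_tB=-i\xi\times E$, $i\xi\cdot E=\e a$ and $\xi\cdot B=0$. This yields
\begin{align*}
\pt_tI_1+Z^2&\le Cr(Y+r),\\
\pt_tI_2+|\xi|^2|a|^2+|\xi\cdot E|^2&\le C(Z+r)Y,\\
\pt_tI_3+\jx^{-2}|\xi\times E|^2&\le C(Z+r)Y,\\
\pt_tI_4+|\xi|^4\jx^{-4}|B|^2-\jx^{-2}|\xi\times E|^2&\le CZY .
\end{align*}
In the first line, the leading terms of the equations for $\Theta$ and $\Psi$ contribute $|\xi|^2|b|^2+\frac13|\xi\cdot b|^2+\frac52|\xi|^2|c|^2\ge Z^2$. In the second line we used $\e(E\,|\,i\xi a)=-|\xi\cdot E|^2$.

The last three lines give $\pt_t(I_2+2I_3+I_4)+Y^2\le C(Z+r)Y$. Hence, for a large constant $M$, the function $I=MI_1+I_2+2I_3+I_4$ satisfies
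\[
\pt_tI+\tfrac12Y^2\le Cr^2,\qquad|I|\le C\jx|\hat U|^2 .
\]
By \eqref{basic}, the choice $\sE=|\hat U|^2+\eta\jx^{-2}I$ with a small $\eta>0$ proves \eqref{mode}.
\end{proof}

\subsection{Weighted Energy Estimate}
\hspace*{\fill}

The following proposition is the only weighted a priori estimate that we need.

\begin{proposition}\label{prop-w}
Assume \eqref{apriori}. For $n=N-1$ and $n=N$ there is a functional $\mathcal V_n\approx\cW_n$ such that
\begin{equation}\label{damped}
\e^2\ddt\mathcal V_n+\lambda\mathcal V_n\le C\big(\|f\|_{H^n}^2+\|E\|_{H^n}^2\big).
\end{equation}
\end{proposition}

The weights are radial in $v$ and depend on $\al,\be$ only through $|\al|,|\be|$. Directly from the definition, $w=w_{\al\be}$ satisfies
\begin{equation}\label{w1}
w\ge\e_\al\jv^2w_0,\qquad|\nabla_vw|\lesssim\jv w,\qquad q\vartheta\varphi^2\jv^2w\le-\pt_tw\lesssim\jv^2w,
\end{equation}
and weights of equal order are related by
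\begin{equation}\label{w2}
w_{\al+e_i,\be}\le w_{\al,\be+e_j}\le\e^{-1/2}(1+\varphi\jv)^{1/2}w_{\al+e_i,\be}.
\end{equation}
Finally,
\begin{equation}\label{w3}
\jv w_{\al\be}\lesssim\e_\al w_{\al'\be'}\quad\text{if $|\al'|+|\be'|<|\al|+|\be|$ and $|\al'|\le|\al|+2$.}
\end{equation}
Indeed, if the orders differ by $d\ge1$, then $|\be|-|\be'|\le d+2$ and $1-4d+(d+2)/2<0$.

The next two lemmas treat the nonlinear terms. They use neither the equation nor \eqref{apriori}.

\begin{lemma}\label{force}
Let $R_{\al\be}=\pt^\al_\be S+(\e E+v\times B)\cdot\nabla_v\pt^\al_\be f$. If $1\le n\le N$ and $|\al|+|\be|\le n$, then
\begin{align}
\|w_{\al\be}R_{\al\be}\|^2&\lesssim\|\nabla(E,B)\|_{H^2}^2\,\cW_n^{\jv^2}+\|(E,B)\|_{H^N}^2\,\cW_{n-1},\label{R1}\\
\|R_{\al0}\|^2&\lesssim\|\nabla(E,B)\|_{H^2}^2\,\cW_n+\|(E,B)\|_{H^N}^2\,\cW_{n-1}.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
By Leibniz's rule, $R_{\al\be}$ is a sum of terms bounded by
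\[
C\jv\,|\pt^{\al'}(E,B)|\,|\pt^{\al-\al'}_{\be'}f|,\qquad\al'\le\al,\quad|\be'|\le|\be|+\min(1,|\al'|).
\]
Suppose first that the derivative of $f$ has order $|\al|+|\be|$. Then $|\al'|\le1$, so the field factor is bounded in $L^\infty$ by $C\|\nabla(E,B)\|_{H^2}$. Moreover $w_{\al\be}\le w_{\al-\al',\be'}$ by \eqref{w2}. This gives the first term of \eqref{R1}.

In all other terms the derivative of $f$ has lower order. If $|\al'|\le3$, we put the field in $L^\infty$, which is possible since $N\ge5$. If $|\al'|\ge4$, we put the field in $L^2$ and use $H^2_x\subset L^\infty_x$ on the other factor, whose order then remains below $|\al|+|\be|$. In both cases \eqref{w3} gives the second term of \eqref{R1}.

For \eqref{R2} we use the same splitting and the first inequality of \eqref{w1}. When $\be=0$, the only term with $\al'=0$ is $\frac\e2v\cdot E\,\pt^\al f$, and $\e\jv\le w_{\al0}$.
\end{proof}

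\begin{lemma}\label{coll}
For $\sigma\in\{1,\nu\}$ and $|\al|+|\be|\le n\le N$,
\[
\|\nu^{-1}w_{\al\be}\pt^\al_\be\Gamma_\pm(h_1,h_2)\|_\sigma^2\lesssim\cW_n^\sigma[h_1]\,\cW_N[h_2]+\cW_N[h_1]\,\cW_n^\sigma[h_2].
\]
\end{lemma}

\begin{proof}
By \eqref{leib}, Lemma \ref{A1} and symmetry, it suffices to bound the $L^2_x$ norm of
\[
|w_{\al\be}\pt^{\al_1}_{\be_1}h_1|_\sigma\,|w_0\pt^{\al_2}_{\be_2}h_2|_2,\qquad\al_1+\al_2=\al,\quad\be_1+\be_2\le\be .
\]
If $(\al_2,\be_2)$ has order at most $2$, we use $H^2_x\subset L^\infty_x$ on the second factor. This involves orders at most $4<N$, and $w_{\al\be}\lesssim w_{\al_1\be_1}$. Otherwise we use $H^2_x\subset L^\infty_x$ on the first factor. Its order remains below $|\al|+|\be|$, so \eqref{w3} applies and leaves a factor $\e_\al$. We conclude by $\e_\al w_0\le w_{\al_2\be_2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop-w}}]
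Let $\cT=\pt_t+\e^{-1}v\cdot\nabla_x+(\e E+v\times B)\cdot\nabla_v$. Its flow is globally defined, preserves Lebesgue measure and changes $|v|$ at a bounded rate. Composing with this flow, we see that on bounded time intervals
\begin{equation}\label{transport}
\jv h,\ \jv^{-1}\cT h\in L^2_{t,x,v}\quad\Longrightarrow\quad h\in C_tL^2_{x,v}\ \text{ and }\ \ddt\|h\|^2=2\langle\cT h,h\rangle .
\end{equation}
Let $|\al|+|\be|\le n$, $w=w_{\al\be}$ and $f_{\al\be}=w\pt^\al_\be f$. Since $(v\times B)\cdot\nabla_vw=0$,
\begin{equation}\label{weq}
\cT f_{\al\be}-\frac{\pt_tw}wf_{\al\be}+\frac w{\e^2}\pt^\al_\be Lf=J_1+J_2+J_3+J_4,
\end{equation}
where
\begin{align*}
J_1&=wR_{\al\be}+\e E\cdot\frac{\nabla_vw}wf_{\al\be},&J_2&=\frac w\e\pt^\al_\be\Gamma(f,f),\\
J_3&=-\frac w\e\sum_i\be_i\pt^{\al+e_i}_{\be-e_i}f,&J_4&=w\,\pt^\al E\cdot\pt_\be(v\sqrt\mu).
\end{align*}
Put
\[
\sigma=\nu+\e^2q\vartheta\varphi^2\jv^2\gtrsim(1+\e\varphi\jv)^2,\qquad
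\Sigma_\be=\sum_{|\al'|+|\be'|\le n,\ |\be'|<|\be|}\|f_{\al'\be'}\|_\sigma^2 .
\]
By \eqref{apriori} we have $\|\nabla(E,B)\|_{H^2}^2\lesssim\delta\varphi^2$. Hence \eqref{w1}, \eqref{R1} and Lemma \ref{coll} give
\[
\e^4\|J_1\|^2+\e^4\|\nu^{-1/2}J_2\|^2\lesssim\delta\,\cW_n^\sigma .
\]
By \eqref{w2}, the bound $\e(1+\varphi\jv)\lesssim\sigma$, and $q<1/4$,
\[
\e^4\|J_3\|^2\lesssim\Sigma_\be,\qquad\e^4\|J_4\|^2\lesssim\|\pt^\al E\|^2 .
\]
Now pair \eqref{weq} with $2\e^2f_{\al\be}$, which \eqref{transport} permits. On the left we use \eqref{w1}, Lemma \ref{A2} and \eqref{w3}, and on the right Young's inequality. We obtain
\[
\e^2\ddt\|f_{\al\be}\|^2+\frac12\|f_{\al\be}\|_\sigma^2\le C\big(\Sigma_\be+\delta\,\cW_n^\sigma+\|\pt^\al f\|^2+\|\pt^\al E\|^2\big).
\]
Multiply by $\eta^{|\be|}$ and sum. For a small fixed $\eta>0$ the terms $\Sigma_\be$ are absorbed by the left side. For $\delta$ small in terms of $\eta$, so is $\delta\,\cW_n^\sigma$. Since $\sigma\gtrsim1$, this proves \eqref{damped} with $\mathcal V_n=\sum_{|\al|+|\be|\le n}\eta^{|\be|}\|f_{\al\be}\|^2$.
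\end{proof}

\subsection{Energy Estimate in Negative Sobolev Space}
\hspace*{\fill}

We estimate the norms of $\dot H^{-s}$ and $H^N$ together. Define
\[
m(\xi)=|\xi|^{-2s}+\sum_{|\al|=N}\xi^{2\al},\qquad\cE=\int_{\R^3}m\,\sE\,\dd\xi,\qquad\cD=\int_{\R^3}m\,\sD\,\dd\xi .
\]
Then $m\approx|\xi|^{-2s}\jx^{2N+2s}$ and $\cE\approx\cE_N+\cE_{-s}$. Since $s>1$, a comparison of multipliers gives
\begin{equation}\label{Dlow}
\begin{split}
\cD\gtrsim{}&\|\nu^{1/2}f\|_{H^N}^2+\|E\|_{H^{N-1}}^2+\|\nabla B\|_{H^{N-2}}^2+\|\Lambda^{1-s}f\|^2+\|\Lambda^{2-s}(E,B)\|^2\\
&+\e^{-2}\big(\|\nu^{1/2}g\|_{H^N}^2+\|\Lambda^{-s}g\|^2\big).
\end{split}
\end{equation}

\begin{proposition}\label{prop-E}
Assume \eqref{apriori}. Then, for $0\le t\le T$,
\begin{equation}\label{closed}
\cE(t)+\cW_N(t)+\int_0^t(\cD+\cW_{N-1})\,\dd\tau\lesssim X(0).
\end{equation}
\end{proposition}

The macroscopic part of the force term is handled by the following lemma.

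\begin{lemma}\label{tri}
If $\psi$ is a component of $(E,B)$ and $u_1,u_2$ are components of $(a,b,c)$, then
\[
|\langle\Lambda^{-s}(\psi u_1),\Lambda^{-s}u_2\rangle|\lesssim\cE^{1/2}\cD .
\]
\end{lemma}

\begin{proof}
The left side is at most $C\iint|\hat\psi(\xi-\zeta)|\,|\hat u_1(\zeta)|\,|\xi|^{-2s}|\hat u_2(\xi)|\,\dd\zeta\dd\xi$. As $0<s-1<1$, we have $1\le|\zeta|^{1-s}(|\xi-\zeta|^{s-1}+|\xi|^{s-1})$. By the Cauchy--Schwarz inequality in $\zeta$, the integral is at most
\begin{equation}\label{tri1}
\|\Lambda^{1-s}u_1\|\sum_{j\in\{1,s\}}\|\Lambda^{j-1}\psi\|\int|\xi|^{-s-j}|\hat u_2|\,\dd\xi .
\end{equation}
We may assume $U\ne0$ and put $M=(\cD/\cE)^{1/2}$. Since $\frac12<j<\frac32$, splitting at $|\xi|=M$ gives
\[
\int|\xi|^{-s-j}|\hat u_2|\,\dd\xi\lesssim M^{\frac32-j}\|\Lambda^{-s}u_2\|+M^{\frac12-j}\|\Lambda^{1-s}u_2\|\lesssim\cE^{1/2}M^{\frac32-j}.
\]
Next, H\"older's inequality gives
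\[
\|\psi\|\le\|\Lambda^{-1}\psi\|^{\frac12}\|\Lambda\psi\|^{\frac12},\qquad\|\Lambda^{s-1}\psi\|\le\|\Lambda^{-s}\psi\|^{\frac32-s}\|\Lambda^{2-s}\psi\|^{s-\frac12}.
\]
By \eqref{Dlow}, it follows that $\|\Lambda^{j-1}\psi\|\lesssim\cE^{1/2}M^{j-\frac12}$ for both values of $j$. Thus \eqref{tri1} is at most $C\cD^{1/2}\cE M=C\cE^{1/2}\cD$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop-E}}]
We integrate \eqref{mode} against $m$. Since $(\e E+v\times B)\cdot\nabla_v$ is skew-symmetric, we get
\begin{equation}\label{Eineq}
\begin{split}
\ddt\cE+\lambda\cD\le{}&2\sum_{|\al|=N}\langle R_{\al0},\pt^\al f\rangle+2\langle\Lambda^{-s}S,\Lambda^{-s}f\rangle\\
&+C\int m\big(\jx^{-2}|\hat S|_2^2+|\nu^{-1/2}\hat\Gamma|_2^2\big)\dd\xi ,
\end{split}
\end{equation}
understood after integration in time. To justify the cancellation at the top order, first multiply $m$ by the squared symbol of a mollifier in $x$. The resulting commutator tends to zero in $L^2_{t,x,v}$ by Friedrichs' lemma, because $E,B$ are Lipschitz in $x$ and $\jv\nabla_vf\in L^\infty_tH^{N-1}$.

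Since $2s<3$, we have $\|\Lambda^{-s}h\|\lesssim\|h\|_{L^1_xL^2_v}+\|h\|$. Therefore \eqref{prod}, \eqref{L1}, \eqref{R2} and \eqref{Dlow} give
\begin{gather*}
\|\Lambda^{-s}S\|^2\lesssim\cE\,\cW_{N-1},\qquad\|S\|_{H^{N-1}}^2\lesssim\cW_N\cD,\\
\|R_{\al0}\|^2\lesssim\cW_N\cD+\cE\,\cW_{N-1},\qquad\int m|\nu^{-1/2}\hat\Gamma|_2^2\,\dd\xi\lesssim\cE\cD .
\end{gather*}
Each of these four quantities is at most $C\delta(\cD+\cW_{N-1})$. Also $\|\pt^\al f\|^2+\|\Lambda^{-s}g\|^2\lesssim\cD$. The only term of \eqref{Eineq} not covered by these bounds is $\langle\Lambda^{-s}S,\Lambda^{-s}\bP f\rangle$, and it is at most $C\cE^{1/2}\cD$ by \eqref{Smom} and Lemma \ref{tri}. Hence
\[
\cE(t)+\lambda\int_0^t\cD\,\dd\tau\le\cE(0)+C\delta^{1/2}\int_0^t(\cD+\cW_{N-1})\,\dd\tau .
\]
Now integrate \eqref{damped} in time for $n=N-1$ and use \eqref{Dlow}. For $n=N$, use the integrating factor $e^{\lambda t/\e^2}$ instead. This gives
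\[
\int_0^t\cW_{N-1}\,\dd\tau\lesssim\cW_N(0)+\int_0^t\cD\,\dd\tau,\qquad\cW_N(t)\lesssim\cW_N(0)+\sup_{\tau\le t}\cE(\tau).
\]
For small $\delta$, the last three inequalities imply \eqref{closed}.
\end{proof}

\section{Global Existence}\label{sec3}

\subsection{Time Decay Estimate}\label{sec31}
\hspace*{\fill}

It remains to estimate the last term of $X$.

\begin{proposition}\label{prop-decay}
Assume \eqref{apriori}. Then $\|\nabla U(t)\|^2_{H^{N-3}}\lesssim(1+t)^{-1-\vartheta}X(0)$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
By \eqref{closed} we may assume $X(0)>0$. Let $m_1=|\xi|^2\jx^{2N-6}$ and
\[
\mathcal H=\int m_1\sE\,\dd\xi\approx\|\nabla U\|^2_{H^{N-3}},\qquad\mathcal K=\int m_1\sD\,\dd\xi .
\]
Since $\sD\gtrsim|\xi|^2\jx^{-2}|\hat f|_2^2$, we have $2|\langle\hat S,\hat f\rangle|\le\frac\lambda2\sD+C\jx^2|\xi|^{-2}|\hat S|_2^2$. Thus \eqref{mode} and \eqref{prod} give
\[
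\ddt\mathcal H+\frac\lambda2\mathcal K\le C\|S\|_{H^{N-2}}^2+C\|\nu^{-1/2}\Gamma(f,f)\|_{H^{N-2}}^2\le C_1\cW_{N-1}\mathcal H .
\]
Put $\varrho=1+\vartheta=\frac{1+s}2<2$ and $\chi=|\xi|^4\jx^{-6}$. Then $\sD\gtrsim\chi\sE$ and
\[
\chi^\varrho m\approx|\xi|^2\jx^{2N-2-2\varrho}\ge m_1 .
\]
Equivalently, $m_1^{\varrho+1}\lesssim(\chi m_1)^\varrho m$. By H\"older's inequality and \eqref{closed},
\[
\mathcal H^{\varrho+1}\lesssim\mathcal K^\varrho\cE\lesssim\mathcal K^\varrho X(0).
\]
Hence $y=\mathcal H\exp(-C_1\int_0^t\cW_{N-1}\dd\tau)$ satisfies
\[
y'+\lambda X(0)^{-1/\varrho}y^{1+1/\varrho}\le0,\qquad y(0)\lesssim X(0),
\]
and so $y\lesssim(1+t)^{-\varrho}X(0)$. Finally $\mathcal H\lesssim y$, again by \eqref{closed}.
\end{proof}

\subsection{Proof of Global Existence}
\hspace*{\fill}

Local solutions are obtained from the usual iteration with an implicit loss term, cf.\ \cite{Guo03}. Put $\mathcal Y=\cW_N+\|(E,B)\|_{H^N}^2$.

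\begin{lemma}\label{local}
Given $\e,M,T>0$ with $\e\le1$, there is $t_*>0$ with the following property. For $0\le t_0\le T$ and data with $\mathcal Y(t_0)\le M$, the system \eqref{sys} has a unique solution on $[t_0,t_0+t_*]$ with bounded $\mathcal Y$. For this solution $\cW_N^{\jv^2}$ is integrable in time. If $X(t_0)<\infty$ then $X$ is finite and continuous, and if $F(t_0)\ge0$ then $F\ge0$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\e$ and $T$, and $t_*\le1$. Start from $U^0=0$, and let $\cT^j$ be the operator $\cT$ with fields $E^j,B^j$. Define $U^{j+1}$, with the given data at $t_0$, by
\begin{gather*}
\Big(\cT^j-\frac\e2v\cdot E^j\Big)f^{j+1}=E^j\cdot v\sqrt\mu+\frac{Kf^j-\nu f^{j+1}}{\e^2}+\frac{\Gamma_+(f^j,f^j)-\Gamma_-(f^{j+1},f^j)}\e,\\
\pt_tE^{j+1}-\nabla\times B^{j+1}=-b^j,\qquad\pt_tB^{j+1}+\nabla\times E^{j+1}=0 .
\end{gather*}
The first equation is a scalar linear transport equation, solved along characteristics. In terms of $F^j=\mu+\e\sqrt\mu f^j$ and the gain and loss parts of $Q$, it reads
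\[
\e^2\cT^jF^{j+1}+Q_-(F^{j+1},F^j)=Q_+(F^j,F^j).
\]
Thus all $F^j$ are nonnegative if the datum is.

We apply $w_{\al\be}\pt^\al_\be$ and estimate as in \eqref{weq}, first for smooth coefficients and smooth compactly supported data, then by approximation. By \eqref{w1}, the term $\pt_tw$ now supplies the dissipation $\lambda\cW_N^{\jv^2}[f^{j+1}]$. The force terms and the transport commutator lose at most one factor $\jv$, by \eqref{R1}, \eqref{w1} and \eqref{w2}. So do the collision terms, by Lemmas \ref{coll} and \ref{A1} with $\sigma=1$, since $\nu\lesssim\jv$ and
\[
\nu h=\Gamma_-(h,\sqrt\mu),\qquad Kh=\Gamma_+(h,\sqrt\mu)+\Gamma(\sqrt\mu,h).
\]
Adding the $H^N$ energy estimate for Maxwell's equations and using Young's inequality, we get
\[
\ddt\mathcal Y_{j+1}+\lambda\cW_N^{\jv^2}[f^{j+1}]\le C(1+\mathcal Y_j)(\mathcal Y_j+\mathcal Y_{j+1}).
\]
For small $t_*$, induction gives $\mathcal Y_j\le2M$ and a uniform bound for $\int\cW_N^{\jv^2}[f^j]\,\dd t$.

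Let $d_j=\|w_0(f^{j+1}-f^j)\|^2+\|(E^{j+1}-E^j,B^{j+1}-B^j)\|^2$. We repeat the estimate for the difference of two consecutive equations, with the weight $w_0$ and without derivatives. In each product the difference is put in $L^2_x$, and the other factor in $L^\infty_x$, where it is controlled by $M$. This gives $d_j'\le C_M(d_j+d_{j-1})$ and $d_j(t_0)=0$ for $j\ge1$. After shrinking $t_*$, the sequence converges to a solution with the same bounds. The estimate for differences also proves uniqueness. The divergence constraints propagate, by the first law in \eqref{laws}.

By \eqref{transport} and \eqref{weq}, each $f_{\al\be}$ is continuous in $L^2$. The fields are continuous in $H^N$ because $b\in L^\infty_tH^N$. Finally, \eqref{basic} and \eqref{L1} give $|\hat U(t,\xi)|^2\le C_M(|\hat U(t_0,\xi)|^2+1)$. As $|\xi|^{-2s}$ is locally integrable, dominated convergence shows that $\|\Lambda^{-s}U\|$ is finite and continuous if it is finite at $t_0$.
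\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Fix $\delta$ so small that Propositions \ref{prop-E} and \ref{prop-decay} hold. They show that \eqref{apriori} implies $X(t)\le C_*X(0)$ on $[0,T]$, with $C_*\ge1$ independent of $\e$ and $T$. By \eqref{compare} we can choose $\delta_1$ so that $\widetilde\cE(0)\le\delta_1$ implies $C_*X(0)\le\delta/2$.

By continuity, the local solution satisfies $X\le\delta/2$ as long as it exists. Lemma \ref{local} then extends it to all $t\ge0$, and $X(t)\lesssim\widetilde\cE(0)$. Uniqueness and nonnegativity follow from the same lemma and \eqref{compare}.

The bound \eqref{bound} follows from \eqref{compare}, \eqref{Dlow} and \eqref{closed}. Since $N_0\le N-2$, the bound on $X$ gives the decay of $\cE^1_{N_0}$ in \eqref{decay}. The decay of $\cE^0_{N_0}$ then follows from
\[
\|U\|^2\le\|\Lambda^{-s}U\|^{\frac2{1+s}}\|\nabla U\|^{\frac{2s}{1+s}}\lesssim(1+t)^{-\frac s2}\widetilde\cE(0).\qedhere
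\]
\end{proof}

\section{Limit to the Incompressible NSFM System}\label{sec4}

In this section we prove Theorem \ref{thm2}. The solutions are uniformly bounded in $H^N$, and by \eqref{decay} they tend to zero in $L^2$ as $t\to\infty$, uniformly in $\e$. By interpolation, it suffices to prove each strong convergence in $C([0,T];L^2)$ for every fixed $T$.

Constants may now depend on $T$, and $o(1)$ denotes a term tending to zero in $L^2(0,T;H^{-1})$. We omit the superscript $\e$ on $a,b,c,g,\Theta,\Psi$. Recall that $\cW_N$ is uniformly bounded, and that $\e^{-1}\nu^{1/2}g$ is bounded in $L^2_tH^N$.

\subsection{Limits from the Energy Estimate}
\hspace*{\fill}

\subsubsection{The microscopic part}
Let
\[
G=L^{-1}\big\{\Gamma(\bP f^\e,\bP f^\e)-(\bI-\bP)(v\cdot\nabla\bP f^\e)\big\}.
\]
This is a finite combination of fixed elements of $(\bI-\bP)L^2_v$, whose coefficients are first derivatives or quadratic monomials of $(a,b,c)$. By \eqref{laws}, both $G$ and $\e\pt_tG$ are bounded in $L^\infty_tL^2$. The function $h=g-\e G$ satisfies $\bP h=0$ and $\pt_th+\e^{-2}Lh=\e^{-1}J$, where
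\[
J=(\bI-\bP)(\e S-v\cdot\nabla g)+\Gamma(g,f^\e)+\Gamma(\bP f^\e,g)-\e^2\pt_tG .
\]
By \eqref{prod}, Lemma \ref{A1} and $\|v\cdot\nabla g\|^2\le\|\nabla g\|\,\|\jv^2\nabla g\|$, we have $\nu^{-1/2}J\to0$ in $L^2(0,T;L^2)$. Also $h(0)\to0$, since $\bP f_0=f_0$. Thus \eqref{coer} gives
\[
\sup_{t\le T}\|h\|^2+\frac1{\e^2}\int_0^T\|h\|_\nu^2\,\dd t\lesssim\|h(0)\|^2+\int_0^T\|\nu^{-1/2}J\|^2\dd t\to0 .
\]
Consequently
\begin{equation}\label{micro}
g\to0\ \text{ in }C([0,T];L^2),\qquad\e^{-1}g-G\to0\ \text{ in }L^2(0,T;L^2).
\end{equation}
The moments of $G$ are given by the classical computation of Bardos, Golse and Levermore \cite{BGL}:
\begin{equation}\label{flux}
\begin{split}
\langle G,\mathcal A\rangle&=b\otimes b-\tfrac13|b|^2\mathbb I-\nu_*\big(\nabla b+\nabla b^{T}-\tfrac23(\nabla\cdot b)\mathbb I\big),\\
\langle G,\mathcal B\rangle&=\tfrac52(bc-\kappa_*\nabla c).
\end{split}
\end{equation}
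It uses the rotation invariance of $L$ and the identities $\Gamma(\bP f,\bP f)=\frac12L(\mu^{-1/2}(\bP f)^2)$ and $(\bI-\bP)(v\cdot\nabla\bP f)=\mathcal A:\nabla b+\mathcal B\cdot\nabla c$.

\subsubsection{The acoustic part}
Put
\[
u^\e=\cP b,\qquad z=b-\cP b,\qquad\theta^\e=\tfrac35c-\tfrac25a,\qquad p=a+c,
\]
so that $a=-\theta^\e+\frac35p$ and $c=\theta^\e+\frac25p$. The laws \eqref{laws} take the form
\begin{equation}\label{acoustic}
\pt_tb+\frac1\e\nabla p=r_1,\qquad\frac35\pt_tp+\frac1\e\nabla\cdot z=r_2,\qquad\pt_t\theta^\e=r_2 .
\end{equation}
Here
\[
r_1=-\frac1\e\nabla\cdot\Theta+(1+\e a)E^\e+b\times B^\e,\qquad r_2=-\frac2{5\e}\nabla\cdot\Psi+\frac25\e E^\e\cdot b
\]
are bounded in $L^2(0,T;H^1)$. By \eqref{micro} and \eqref{flux},
\begin{equation}\label{r12}
\begin{split}
r_1&=-\nabla\cdot\big(b\otimes b-\tfrac13|b|^2\mathbb I\big)+\nu_*\big(\Delta b+\tfrac13\nabla\nabla\cdot b\big)+E^\e+b\times B^\e+o(1),\\
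r_2&=-\nabla\cdot(bc)+\kappa_*\Delta c+o(1).
\end{split}
\end{equation}

By \eqref{acoustic}, the function $\psi=p+i\sqrt{5/3}\,\Lambda^{-1}\nabla\cdot z$ is such that $\pt_t\psi-i\e^{-1}\sqrt{5/3}\,\Lambda\psi$ is bounded in $L^2(0,T;H^1)$. We apply Strichartz's inequality \cite{Str},
\[
\|e^{it\Lambda}\psi_0\|_{L^4(\R\times\R^3)}\lesssim\|\Lambda^{1/2}\psi_0\|,
\]
to Duhamel's formula, after rescaling time. Since $z$ is obtained from $\operatorname{Im}\psi$ by Riesz transforms, this gives
\begin{equation}\label{disp}
\|(p,z)\|_{L^4((0,T)\times\R^3)}\lesssim\e^{1/4}.
\end{equation}
Finally, $E^\e-\cP E^\e$ is bounded in $\dot H^{-s}$, and $\|\nabla(E^\e-\cP E^\e)\|=\e\|a\|$. By interpolation,
\begin{equation}\label{Elong}
\sup_{t\ge0}\|E^\e-\cP E^\e\|\to0 .
\end{equation}

\subsection{Convergences to the Limiting System}
\hspace*{\fill}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
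\emph{Step 1. Proof of (i).} Let
\[
V^\e=\big(u^\e,\ \theta^\e+\tfrac25\kappa_*\e\nabla\cdot b,\ \cP E^\e,\ B^\e\big).
\]
By \eqref{disp}, the product of $p$ or $z$ with a function bounded in $L^\infty_tH^1$ tends to zero in $L^2(0,T;L^2)$. By \eqref{acoustic}, $\Delta p=-\e\pt_t\nabla\cdot b+o(1)$. Hence \eqref{acoustic}, \eqref{r12} and Maxwell's equations show that $V^\e$ solves the evolution equations in \eqref{NSFM}, with $\cP$ applied to the first one, up to errors $o(1)$.

The family $V^\e$ is bounded in $L^\infty_tH^{N-1}$, hence in $L^\infty_t(H^1\cap W^{1,\infty})$. We subtract the equations for $V^\e$ and $V^{\e'}$ and pair with $V^\e-V^{\e'}$. The linear terms are skew-symmetric or dissipative, and the quadratic terms are at most $C\|V^\e-V^{\e'}\|^2$. Therefore
\[
\ddt\|V^\e-V^{\e'}\|^2\le C\|V^\e-V^{\e'}\|^2+\eta_{\e,\e'}(t),
\]
where $\eta_{\e,\e'}\to0$ in $L^1(0,T)$ as $\e,\e'\to0$. The data $V^\e(0)$ converge to those of \eqref{NSFM}, since $\cP E_0=E_0$ by \eqref{Elong}. By Gronwall's inequality, $V^\e$ converges in $C([0,T];L^2)$. Its limit $(u,\theta,E,B)$ lies in $L^\infty(0,\infty;H^N)$ and solves \eqref{NSFM} with $\rho=-\theta$.

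Together with \eqref{micro} and \eqref{Elong}, this proves the strong convergences in (i). By \eqref{disp}, $f^\e\to f$ in the sense of distributions. The uniform bound in $H^N$ then gives the weak-$*$ convergence.

The functions $u$ and $\theta$ solve heat equations with data in $H^N$ and sources in $L^2(0,T;H^{N-1})$. Hence they are continuous in $H^N$. So is $(E,B)$, which solves Maxwell's equations with data in $H^N$ and current $u$.

\smallskip
\emph{Step 2. Proof of (ii).} By (i), the convergence in (ii) is equivalent to $(p,z)\to0$ in $C([0,T];L^2)$ for all $T$. At $t=0$ we have $(p,z)\to(\rho_0+\theta_0,u_0-\cP u_0)$, so \eqref{wp} is necessary.

Conversely, assume \eqref{wp}. By \eqref{acoustic},
\begin{equation}\label{acen}
\frac12\ddt\Big(\frac35\|p\|^2+\|z\|^2\Big)=\langle r_1,z\rangle+\langle r_2,p\rangle .
\end{equation}
Insert \eqref{r12}. Its quadratic terms are bounded in $L^{4/3}((0,T)\times\R^3)$, so by \eqref{disp} their contribution tends to zero in $L^1(0,T)$. The same is true of the terms $o(1)$, and of $\langle E^\e,z\rangle=\langle E^\e-\cP E^\e,z\rangle$. What remains is
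\[
-\frac43\nu_*\|\nabla z\|^2-\frac25\kappa_*\|\nabla p\|^2+\kappa_*\langle\Delta\theta^\e,p\rangle .
\]
By Step 1, $\Delta\theta^\e\to\Delta\theta$ in $L^2_{t,x}$. Moreover $p$ is bounded in $L^2_{t,x}$ and tends to zero in $L^4_{t,x}$. Approximating $\Delta\theta$ by test functions, we get $\langle\Delta\theta^\e,p\rangle\to0$ in $L^1(0,T)$. Integrating \eqref{acen} now gives $(p,z)\to0$ in $C([0,T];L^2)$.
\end{proof}

\begin{remark}
By \eqref{acen}, the quantity $\frac35\|p\|^2+\|z\|^2$ changes by at most $C\sqrt t$ on $[0,t]$ for $t\le1$, uniformly in $\e$. So if \eqref{wp} fails, then $f^\e(t)$ fails to converge to $f(t)$ in $L^2$ for every small $t>0$ as well.
\end{remark}

\appendix
\section{Appendix}

The following two estimates are of a standard type, cf.\ \cite{DYZ,Guo10}. We include proofs that cover our weights, with constants independent of $t$ and $\e$. Let
\[
\Gamma_+^{\be_0}(h_1,h_2)=\iint|v-v_*|^\gamma q_0\,(\pt_{\be_0}\sqrt\mu)(v_*)\,h_1(v')h_2(v_*')\,\dd v_*\dd\omega,
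\]
and define $\Gamma_-^{\be_0}$ in the same way with $h_1(v)h_2(v_*)$. Then $\Gamma_\pm=\Gamma^0_\pm$. Taking $v_*-v$ as the variable of integration shows that
\begin{equation}\label{leib}
\pt_\be\Gamma_\pm(h_1,h_2)=\sum_{\be_0+\be_1+\be_2=\be}\frac{\be!}{\be_0!\,\be_1!\,\be_2!}\,\Gamma_\pm^{\be_0}(\pt_{\be_1}h_1,\pt_{\be_2}h_2).
\end{equation}

\begin{lemma}\label{A1}
Let $\sigma\in\{1,\nu\}$ and $|\be_0|\le N$, and let $w$ be $w_0$ or one of the $w_{\al\be}$. Then
\[
|\nu^{-1}w\,\Gamma_\pm^{\be_0}(h_1,h_2)|_\sigma\lesssim|wh_1|_\sigma|w_0h_2|_2+|w_0h_1|_2|wh_2|_\sigma .
\]
The same holds with both $w$ and $w_0$ replaced by $1$.
\end{lemma}

\begin{proof}
Put $W=\sigma^{1/2}w$. The quotient $W/w_0$ is comparable to a nondecreasing function of $|v|$ that grows by at most a fixed factor when $|v|$ is doubled. Since $|v|^2\le|v'|^2+|v_*'|^2$,
\[
W(v)\lesssim W(v')w_0(v_*')+w_0(v')W(v_*').
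\]
Also $|v-v_*|^\gamma q_0|\pt_{\be_0}\sqrt\mu(v_*)|\lesssim\nu(v)\mu^{1/4}(v_*)$. By the Cauchy--Schwarz inequality,
\[
\big|\nu^{-1}W\,\Gamma_+^{\be_0}(h_1,h_2)\big|^2(v)\lesssim\iint W(v)^2\,|h_1(v')h_2(v_*')|^2\,\dd v_*\dd\omega .
\]
We integrate in $v$, insert the bound for $W(v)$, and use $\dd v\,\dd v_*=\dd v'\dd v_*'$. For the loss term the same argument applies with $W(v)\le W(v)w_0(v_*)$ and no change of variables. The unweighted case is identical.
\end{proof}

\begin{lemma}\label{A2}
For $w=w_{\al\be}$,
\[
\langle\pt_\be Lh,w^2\pt_\be h\rangle\ge\frac12|w\pt_\be h|_\nu^2-C\sum_{\be'\le\be,\ \be'\ne\be}|w\pt_{\be'}h|_\nu^2-C|h|_2^2 .
\]
\end{lemma}

\begin{proof}
We may drop the constant factor $\e_\al\le1$ from $w$, so that $w\ge w_0\ge1$. By \eqref{leib}, Lemma \ref{A1} and $q<1/4$,
\[
|\nu^{-1/2}w(\pt_\be Lh-L\pt_\be h)|_2\lesssim\sum_{\be'\le\be,\ \be'\ne\be}|w\pt_{\be'}h|_\nu .
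\]
As $L=\nu-K$, it remains to show that for every $\eta>0$
\begin{equation}\label{Ksmall}
|wK\pt_\be h|_2\le\eta|w\pt_\be h|_2+C_\eta|h|_2 .
\end{equation}
Let $\Phi=|v-u|^2+(|v|^2-|u|^2)^2/|v-u|^2$. Then $\big||v|^2-|u|^2\big|\le\Phi/2$, so $w(v)/w(u)\lesssim\langle v-u\rangle^Ce^{q\Phi/2}$. Since $q/2<1/8$, the bound \eqref{grad} gives
\[
|k(v,u)|\frac{w(v)}{w(u)}\lesssim k_1(v,u):=|v-u|^{-1}e^{-\lambda\Phi}.
\]
The kernel $k_1$ is symmetric. In polar coordinates $u=v+r\omega$,
\[
\int k_1(v,u)\,\dd u=\int_0^\infty re^{-\lambda r^2}\int_{\mathbb S^2}e^{-\lambda(r+2v\cdot\omega)^2}\dd\omega\,\dd r\lesssim\jv^{-1}.
\]
We apply Schur's test on $\{|v|>M\}$ and use $w\le C_M$ on $\{|v|\le M\}$. This gives
\[
|wK\psi|_2\le CM^{-1/2}|w\psi|_2+C_M|K\psi|_2 .
\]
Finally, $|K\psi|_2\le\eta'|\psi|_2+C_{\eta'}\|\psi\|_{H_v^{-N}}$ for every $\eta'>0$. Otherwise there would be unit vectors $\psi_j\in L^2_v$ tending to zero in $H_v^{-N}$, hence weakly in $L^2_v$, with $|K\psi_j|_2\ge\eta'$. This is impossible because $K$ is compact. Taking $\psi=\pt_\be h$, first $M$ large and then $\eta'$ small, we obtain \eqref{Ksmall}.
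\end{proof}

\end{document}
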